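# Optimal Streaming Balanced Graph Partitioning for Arbitrary Graphs

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Large graphs are often divided among machines while they are being loaded, by greedy rules that see each vertex once. So far, the theory of these rules has offered an impossibility result for general graphs and guarantees for planted partition models.

We determine how well one pass can do on *every* graph. Let a graph with $n$ vertices and average degree at most $d$ arrive in random vertex order. For any fixed number $k$ of parts, we give a greedy algorithm that places each vertex on arrival, respects the capacities exactly, and cuts $\mathrm{OPT}+O(nd^{2/3})$ edges in expectation. We prove a matching lower bound, which holds even with unlimited time and memory. If $b$ vertices may wait in a buffer, the optimal additive loss is $\Theta(n\min\{d^{2/3},\sqrt{dn/b}\})$. For unbounded $k$, our bounds differ by a factor of at most $O(\sqrt{\log\min\{k,d\}})$. The algorithm calls an offline partitioner once, on a short prefix of the stream. These bounds use an exact partitioner, and an approximate one passes its ratio on to the whole graph.

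## 1. INTRODUCTION

When a graph is stored on a cluster, every edge between two machines costs communication. A good balanced partitioning is therefore valuable, but computing one offline requires the graph to be loaded already. Stanton and Kliot [20] proposed partitioning during loading: the vertices arrive one at a time, and each is sent to a machine permanently. Simple greedy rules, such as their LDG and the later Fennel [22], do well on many kinds of graphs.

Stanton [19] began the theoretical study of this model. She showed that even in random order no algorithm has approximation ratio $o(n)$. She then analyzed greedy rules on planted partitions, and asked for an explanation of their success on other graphs and for approximation guarantees.

Her hard instance is the cycle, where the loss is $\Theta(n)$ edges. On a graph with many more than $n$ edges, such a loss would hardly change the fraction of edges cut, which is the quantity reported in experiments. This leaves the basic question open. Can one pass come close to the optimal fraction on every graph of large average degree, and if so, how close?

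*Contributions.*

We answer this question with no assumption on the structure or the degree sequence of the graph. The *regret* of an algorithm is its expected cut minus the optimal cut with the same capacities. Let $L=\ln(2+\min\{k,d\})$.

We first prove that, with a buffer of $b\ge0$ vertices, every algorithm has worst-case regret
$$\Omega\big(n\min\{d^{2/3},\sqrt{dn/b}\}\big).$$
This holds for every capacity $C\le n/2$, every $d$ between an absolute constant and $C$, and every $b$ up to a constant fraction of $n$ (Theorem 2).

We then give a deterministic algorithm, Seeded Greedy, whose regret for all parameter values is
$$O\big(n\min\{L^{1/3}d^{2/3},\sqrt{Ldn/b}\}\big)$$
(Theorem 3). So for fixed $k$, streaming without a buffer costs a $\Theta(d^{-1/3})$ fraction of the edges in the worst case. The cost tends to zero, uniformly in $k$, as soon as the average degree tends to infinity.

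The upper bound comes from an extension theorem (Theorem 4). Start from *any* balanced partitioning of a short prefix, however it was computed. Greedy placement extends it to the whole graph with almost no increase in the fraction of edges cut. For exact balance, the greedy rule can be Fennel with a quadratic penalty.

## 2. RELATED WORK

Offline balanced partitioning is NP-hard [2]. Minimum bisection has an $O(\log n)$ approximation [17], and there are bicriteria approximations for $k$ parts [13]. Heuristics such as METIS [12] are used in practice. Dynamic balanced partitioning [3] is a different online problem, in which vertices may migrate.

In the streaming model, Tsourakakis [21] improved the range of planted partitions that can be recovered, using a buffered prefix and walks of length two. Buffered partitioners for general graphs have been developed experimentally [5, 9]. We know of no earlier near-optimality guarantee for general sparse graphs in this model, and of no earlier random-order lower bound on the regret beyond the $\Omega(n)$ of [19].

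The closest techniques come from sampling algorithms for cut problems. Goldreich, Goldwasser and Ron [10] approximate Max-Cut and bisection within $\epsilon n^2$ by extending partitions of a sample. Mathieu and Schudy [14] obtain this error for Max-Cut by trying every partition of a seed and continuing greedily in random order. We take the idea of a seeded greedy algorithm from them. Our analysis is different: the seed labeling is a single one that depends on the sample, the graph may be sparse, and the parts have capacities.

The Max-Cut value of a random induced subgraph is studied in [1, 4, 8, 18]. Recently, Bender and Krauthgamer [7] and Bei and Wu [6] showed that $O(\epsilon^{-2}n/d)$ uniformly sampled vertices suffice to estimate the Max-Cut value. The paper [7] also treats Max-$k$-Cut, with a factor $\log k$ in the sample size, and recovers a cut offline by a linear program over all vertices. Like [7], we use symmetrization and a contraction argument. We apply them at every step of the greedy process, and uniformly over the prices that enforce balance.

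Finally, our lower bound uses two standard tools for block models: a second moment calculation, as in [16], and a cut norm estimate, as in [11].

## 3. NOTATION AND DEFINITIONS

The input is a simple graph $G=(V,E)$ with $n$ vertices and $m\le dn/2$ edges, where $1\le d\le n$. The neighborhood of $v$ is $\Gamma(v)$. We are given $k\ge2$ and an integer capacity $C$ with $n/k\le C\le n$. A partitioning into $k$ parts is *feasible* if every part has at most $C$ vertices. $\mathrm{OPT}$ is the least number of edges cut by a feasible partitioning.

We write $c=C/n$, $z_+=\max\{z,0\}$ and $L=\ln(2+\min\{k,d\})$. The norm $\|\cdot\|$ is Euclidean. All constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

### 3.1 Gaussian Processes

Let $g,g'$ be standard Gaussian vectors and let $\varepsilon$ be a vector of independent uniform signs.

THEOREM 1 (SUDAKOV–FERNIQUE; SEE [23, CHAPTER 7]). *Let $f,F$ be bounded maps from a set $\Theta$ to Euclidean spaces, with $\|f(u)-f(u')\|\le\|F(u)-F(u')\|$ for all $u,u'\in\Theta$. Then $\mathbf E\sup_u\langle g,f(u)\rangle\le\mathbf E\sup_u\langle g',F(u)\rangle$.*

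We also use two elementary facts. First, $\mathbf E\sup_u\langle\varepsilon,f(u)\rangle\le\sqrt{\pi/2}\,\mathbf E\sup_u\langle g,f(u)\rangle$. Second, the expected maximum of $K$ centered Gaussians of variance at most $w$ is at most $\sqrt{2w\ln K}$.

### 3.2 The Streaming Model

The graph is fixed, and its vertices arrive in a uniformly random order $v_1,\dots,v_n$. Let $S_t=\{v_1,\dots,v_t\}$. The algorithm knows $n,d,k,C$. It must produce a feasible partitioning, and it may never move a vertex once placed.

With a *buffer* of size $b\le n$, at most $b$ arrived vertices may remain unplaced after each step. The case $b=0$ is the model of [19], and there we read $n/b$ as $\infty$.

Our algorithm uses only the edges from an arriving vertex to earlier vertices. Our lower bound holds even if each vertex also reveals its neighbors that have not yet arrived.

## 4. LOWER BOUNDS

We first show that the unavoidable loss per vertex grows polynomially with the degree.

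THEOREM 2. *There is an absolute constant $\eta>0$ such that the following holds whenever $\eta^{-3}\le d\le C\le n/2$ and $b\le\eta n$. Every randomized algorithm with a buffer of size $b$ has regret $\Omega(n\min\{d^{2/3},\sqrt{dn/b}\})$ on some graph with $n$ vertices and average degree at most $d$.*

The graph is made of gadgets. Each gadget has three groups of vertices, which together fill two parts, so it is best to halve one group and keep the others whole. One group is slightly cheaper to halve. By the time the algorithm can tell which, it has ruled out one of the three choices.

*The construction.* Choose a large constant $A$, then a small constant $\gamma$, then a much smaller constant $\eta$. Put
$$\mu=\lfloor\eta\min\{d^{1/3},n/b\}\rfloor\ge1,\qquad\theta=A\sqrt{\mu/d},\qquad\tau=\gamma/\mu .$$
Let $M$ be the largest even integer with $3M\mu/2\le C$. Set $N=M\mu$ and $p=d/(100N)$. Since $\mu^3\le\eta^3d$ and $b\mu\le\eta n$, a small enough $\eta$ ensures
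$$\theta\le\tau/64\le1/64,\quad b\le\tau n/2000,\quad N\ge C/2,\quad\tau N\ge1000,\quad pM\ge1. \tag{1}$$
Note also that $p\le1/50$ and $C<3N/2+3\mu$.

A gadget is built from a random base graph with three groups of $M$ *nodes*. One group, chosen uniformly, is *planted*. The nodes of each group come in fixed pairs. In the planted group, each pair independently receives the signs $\sigma=(+1,-1)$ or $(-1,+1)$, with equal probability. Two nodes $u,u'$ are then joined independently with probability

- $p/2$, if they are in different groups;
- $p$, if they are in the same unplanted group;
- $p(1+\theta\sigma_u\sigma_{u'})$, if both are in the planted group.

Finally, replace each node by $\mu$ nonadjacent copies and each edge by a complete bipartite graph. Each group now has $N$ vertices.

The graph $G$ consists of $\ell=\lfloor n/(2C)\rfloor\ge n/(8N)$ independent gadgets, padded with isolated vertices. Every expected degree is at most $2pN=d/50$. Hence $m\le dn/2$ with probability at least $49/50$. We let the algorithm act in an arbitrary feasible way on inputs that violate this bound.

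The *reference partitioning* uses two parts per gadget. Each holds one unplanted group and the planted vertices of one sign. Since $2\ell\le k$ and $3N/2\le C$, adding the isolated vertices makes it a feasible partitioning.

For the next two lemmas, fix a gadget and number its groups so that group 3 is planted. If a part contains a fraction $a_j$ of group $j$, define
$$F(a)=\tfrac12\sum_ja_j^2+\tfrac12\Big(\sum_ja_j\Big)^2,\qquad\mathrm{score}(a)=F(a)+\theta\min\{a_3,1-a_3\}^2 .$$
The score of a partitioning is the sum over its parts. Let $\kappa=pN^2/2=dN/200$.

LEMMA 1. *There is a random variable $\xi\ge0$ with $\mathbf E\xi=O(\sqrt{\mu/d})$ such that every partitioning leaves at most $\kappa(\mathrm{score}+\xi)$ edges of the gadget uncut, and the reference partitioning leaves at least $\kappa((7+\theta)/2-\xi)$ uncut.*

PROOF. Let $B$ be the adjacency matrix of the base graph. Let $Q$ be the matrix of edge probabilities, with the diagonal given by the same formulas. Put
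$$\xi=\frac1{pM^2}\max_{w,w'\in[-1,1]^{3M}}w^\top(B-Q)w' .$$
Condition on the planted group and on $\sigma$. For fixed sign vectors $w,w'$, the off-diagonal contribution is a sum of independent centered variables, bounded by 2, with total variance $O(pM^2)$. The diagonal contributes $O(M)$. Bernstein's inequality and a union bound over the $2^{6M}$ choices show that the expected maximum is $O(\sqrt{pM^3}+M)$. Thus $\mathbf E\xi=O((pM)^{-1/2})=O(\sqrt{\mu/d})$.

Let $y_i\in[0,1]^{3M}$ record the fraction of the copies of each node that lie in part $i$. The number of uncut edges is $\frac{\mu^2}2\sum_iy_i^\top By_i$. Taking $w=\pm w'=\sum_i\varepsilon_iy_i$ and averaging over $\varepsilon$ gives $|\sum_iy_i^\top(B-Q)y_i|\le pM^2\xi$.

For a single part, $y^\top Qy=pM^2(F(a)+\theta z^2)$, where $z=\frac1M\sum_u\sigma_uy_u$ and the sum is over planted nodes. The signs sum to zero, so $|z|\le\min\{a_3,1-a_3\}$. Each reference part has $F=7/4$ and $|z|=1/2$. □

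Call a partitioning *aligned* on the gadget if there are two distinct parts $P,P'$ with the following property. Fewer than $4\theta N$ vertices of group 1 lie outside $P$, fewer than $4\theta N$ of group 2 lie outside $P'$, and fewer than $4\theta N$ of group 3 lie outside $P\cup P'$.

LEMMA 2. *A feasible partitioning has score at most $(7+\theta)/2+O(1/M)$. If it is not aligned, its score is at most $(7+\theta)/2-\theta/8+O(1/M)$.*

PROOF. At most one part contains more than $3N/2$ vertices of the gadget. Move its surplus, which is fewer than $3\mu$ vertices, to a new part. This changes the score by $O(1/M)$. If the result is aligned then so was the original, because the new part is too small to be $P$ or $P'$. We may therefore assume that each part has its vector $a$ in the polytope $\{a\in[0,1]^3:\sum_ja_j\le3/2\}$.

Let $D(a)=\frac{7+\theta}6\sum_ja_j-\mathrm{score}(a)$. The sum of $D$ over the parts is $(7+\theta)/2$ minus the total score. The extreme points of the polytope are $0$, the unit vectors, and the permutations of $(1,\frac12,0)$. We have $D=0$ at
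$$0,\qquad(1,0,\tfrac12),\qquad(0,1,\tfrac12), \tag{2}$$
and $D\ge\theta/4$ at all other extreme points.

Write $a=\mathbf EW$ for a random extreme point $W$. Let $W'$ be an independent copy and let $\delta=\Pr[W\ne W']$. Distinct extreme points are at distance at least $1/2$, so
$$\mathbf EF(W)-F(a)=\mathbf EF(W-a)\ge\tfrac14\mathbf E\|W-W'\|^2\ge\delta/16 .$$
The function $\min\{a_3,1-a_3\}^2$ is 1-Lipschitz, and $\mathbf E|W_3-a_3|\le\delta$. Therefore
$$D(a)\ge\mathbf ED(W)+(\tfrac1{16}-\theta)\delta\ge\mathbf ED(W)+\delta/32\ge0 .$$
This proves the first claim.

Now suppose that the sum of $D$ over the parts is less than $\theta/8$. Then the values $\delta_i$ of the parts sum to less than $4\theta\le1/16$. For part $i$, let $w_i$ be the most likely value of $W$. It has probability at least $1-\delta_i$. So it is one of the points (2), since otherwise that part alone has $D\ge\frac{15}{16}\cdot\frac\theta4$.

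Each coordinate of the vector of part $i$ is within $\delta_i$ of the corresponding coordinate of $w_i$, and each group has total mass 1. Hence exactly one $w_i$ is $(1,0,\frac12)$, exactly one is $(0,1,\frac12)$, and the rest are 0. These two parts show that the partitioning is aligned. □

Let $t_0=\lfloor\tau n\rfloor$. Call a node *touched* if $S_{t_0}$ contains a copy of it or of the node paired with it. The next lemma is proved in Appendix A.

LEMMA 3. *Fix the planted group of a gadget, and consider the base edges inside it that have a touched endpoint. Averaged over the arrival order, the total variation distance between their law and their law with $\theta=0$ is at most $1/25$.*

*Proof of Theorem 2:* Call a gadget *committed* if each of its groups has at least $8\theta N$ placed vertices at time $t_0$.

The number of arrived vertices of a group is hypergeometric with mean at least $\tau N/2$. By Chebyshev's inequality and (1), it is below $\tau N/4$ with probability at most $1/125$. At most $8b/(\tau N)\le0.032\,\ell$ groups have $\tau N/8$ or more vertices in the buffer. Since $\tau/8\ge8\theta$, the expected number of committed gadgets is at least $0.9\,\ell$.

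Consider only the vertices placed by time $t_0$. Call a group *available* if there are distinct parts $P,P'$ such that the other two groups have strict majorities in $P$ and in $P'$ respectively, and the group itself has a strict majority in $P\cup P'$. The three groups of a gadget cannot all be available. If they were, they would have majorities in three distinct parts, and then none would be available.

A gadget *fails* if it is committed and its planted group is not available. Placed vertices never move, so the final partitioning is not aligned on a failed gadget.

Suppose that one gadget were generated with $\theta=0$. The state of the algorithm would then be independent of which group is planted there, and the gadget would fail with probability at least $\frac13\Pr[\text{committed}]$. The state at time $t_0$ depends on the edges inside the planted group only through those in Lemma 3. So for the true distribution,
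$$\Pr[\text{fails}]\ge\tfrac13\big(\Pr[\text{committed}]-\tfrac1{25}\big)-\tfrac1{25}.$$
Thus the expected number of failed gadgets is at least $\ell/5$.

Compare the algorithm with the reference partitioning, using Lemmas 1 and 2 and $1/M=O(\mu/d)$. We get
$$\mathbf E\big[(\mathrm{cut}-\mathrm{OPT})\mathbf 1_{m\le dn/2}\big]\ge\kappa\ell\Big(\big(\tfrac15-\tfrac1{50}\big)\tfrac\theta8-O\big(\sqrt{\mu/d}\big)\Big).$$
The hidden constant does not depend on $A$. For large $A$, the right side is at least $\kappa\ell\theta/50=\Omega(n\sqrt{\mu d})$. Some graph with $m\le dn/2$ has at least this regret, and the value of $\mu$ gives the theorem. □

## 5. ANALYSIS OF THE ALGORITHM ON ARBITRARY GRAPHS

### 5.1 Algorithm

The algorithm gives each vertex a *label* $x(v)\in[k]$. We write $X_i$ for the current set of vertices with label $i$. The first $s$ vertices, the *seed*, are labeled by an offline routine. Each later vertex takes the label that maximizes its number of neighbors minus a price for overload.

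A vertex is normally placed in the part named by its label. Without a buffer, the seed vertices are placed before their labels are known. Later decisions still use their labels and ignore their locations.

**Algorithm 1** Seeded Greedy

**Input:** $n,d,k,C$, and a seed size $2\le s\le n$. Set $\alpha=\sqrt{ds/n}$.

1. Read $v_1,\dots,v_s$. If $b\ge s$, hold them in the buffer. Otherwise place them round-robin as they arrive.
2. Compute a labeling $x$ of $G[S_s]$ with $|X_i|\le\lceil cs\rceil$ for all $i$. If the seed was held, place it according to $x$.
3. **for** $t=s,\dots,n-1$ **do**
   - Set $\lambda_i=\alpha(|X_i|-ct)_+$ for each $i$.
   - Pick $i\in\arg\max_j\{|\Gamma(v_{t+1})\cap X_j|-\lambda_j\}$ and add $v_{t+1}$ to $X_i$.
   - Place $v_{t+1}$ in part $i$ if that part is not full, and otherwise in any part that is not full.

The output is always feasible. Step 3 stores only the labels and loads, and takes time $O(|\Gamma(v)|+k)$ for a vertex $v$.

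### 5.2 Result and Proof Outline

THEOREM 3. *Suppose Step 2 uses a labeling that cuts the fewest edges. For a suitable $s$ depending only on $n,d,k,b$, Seeded Greedy has regret*
$$O\big(n\min\{L^{1/3}d^{2/3},\sqrt{Ldn/b}\}\big)$$
*on every graph of average degree at most $d$. If Step 2 uses a $\beta$-approximation, the expected cut is at most $\beta$ times the sum of $\mathrm{OPT}$ and this bound.*

This follows from a statement that makes no assumption about the seed routine. Let $\omega=\frac{n(n-1)}{s(s-1)}$, so that $G[S_s]$ has $m/\omega$ edges in expectation.

THEOREM 4. *Let Step 2 use any rule, and let $Z$ be the number of edges of $G[S_s]$ that it cuts. If $b\ge s$, then*
$$\mathbf E[\mathrm{cut}]\le\omega\,\mathbf EZ+O\big(n\sqrt{Ldn/s}\big).$$
*Otherwise the same bound holds with an additional term $2sd$.*

For example, an error of $\epsilon nd$ requires a seed of only $O(Ln/(\epsilon^2d))$ vertices. No buffer is needed once $d\ge L/\epsilon^3$.

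To see the idea, ignore balance and let $I_t$ be the number of edges inside $S_t$ whose endpoints share a label. An average old vertex has $2I_t/t$ neighbors with its own label. A new vertex is statistically like an old one, and it chooses its best label. We should therefore expect $I_{t+1}\gtrsim(1+2/t)I_t$, which says that $I_t/t^2$ hardly decreases.

There are two difficulties. First, the labels were fitted to the old vertices, so we must compare old and new vertices uniformly over all labelings. Second, the prices distort the greedy choice. We show that the same recursion holds once a quadratic penalty is subtracted from $I_t$. Section 5.3 analyzes the labels, and Section 5.4 shows that labels and locations rarely differ.

### 5.3 Analysis of the Labels

Let $U,T$ be disjoint nonempty sets of vertices. For $x:U\to[k]$, $\lambda\in\mathbb R_{\ge0}^k$ and $v\notin U$, define
$$\phi_v^U(x,\lambda)=\max_i\big(|\Gamma(v)\cap x^{-1}(i)|-\lambda_i\big)_+,\qquad\mathrm{Rad}(U,T)=\mathbf E_\varepsilon\sup_{x,\lambda}\sum_{v\in T}\varepsilon_v\phi^U_v(x,\lambda).$$
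The following lemma limits overfitting. It is proved in Appendix B.

LEMMA 4. *If $|U|=\nu$ and there are $e$ edges between $U$ and $T$, then*
$$\mathrm{Rad}(U,T)=O\Big(\sqrt{\nu e\ln(2+\min\{k,e/\nu\})}\Big).$$

LEMMA 5. *Let $2\le t<n$. Let $x:S_t\to[k]$ and $\lambda\in\mathbb R^k$ be arbitrary functions of $G$ and $v_1,\dots,v_t$. Write $h_i(v)=|\Gamma(v)\cap x^{-1}(i)|$. Then*
$$\mathbf E\max_i\big(h_i(v_{t+1})-\lambda_i\big)\ge\frac1t\,\mathbf E\sum_{v\in S_t}\big(h_{x(v)}(v)-\lambda_{x(v)}\big)-O\Big(\sqrt{\frac{Ldt}{n-t}}\Big).$$

PROOF. Adding a constant to all prices changes both sides equally, so assume $\min_i\lambda_i=0$. Then $\phi(v):=\max_i(h_i(v)-\lambda_i)$ is nonnegative. Put
$$r=\min\{\lfloor t/2\rfloor,n-t\},\qquad\rho=\frac{t-r}{t-1}\in[\tfrac12,1].$$
Given the first $t$ arrivals, draw independent uniform $r$-subsets $T\subseteq S_t$ and $T'\subseteq V\setminus S_t$. Let $U=S_t\setminus T$ and $\tilde\phi_v=\phi^U_v(x|_U,\rho\lambda)$.

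*Old vertices.* For distinct $u,v\in S_t$ we have $\Pr[v\in T,u\in U]=\rho r/t$. Bounding the maximum in $\tilde\phi_v$ from below by the term $i=x(v)$ gives
$$\mathbf E\sum_{v\in T}\tilde\phi_v\ge\frac{\rho r}t\,\mathbf E\sum_{v\in S_t}\big(h_{x(v)}(v)-\lambda_{x(v)}\big). \tag{3}$$

*New vertices.* Fix the first $t$ arrivals and $v\notin S_t$. The count $h_i^U=|\Gamma(v)\cap x^{-1}(i)\cap U|$ is hypergeometric, with mean at most $\rho h_i(v)$ and variance at most $h_i(v)$. Hence
$$\mathbf E_T\tilde\phi_v\le\rho\phi(v)+\mathbf E_T\|h^U-\mathbf E_Th^U\|\le\rho\phi(v)+\sqrt{|\Gamma(v)\cap S_t|}.$$
A uniformly random pair of distinct vertices is an edge with probability at most $d/(n-1)$. Therefore
$$\mathbf E\sum_{v\in T'}\tilde\phi_v\le r\rho\,\mathbf E\phi(v_{t+1})+r\sqrt{dt/(n-1)}. \tag{4}$$

*Comparison.* Unconditionally, $(U,T,T')$ is a uniformly random triple of disjoint sets of the given sizes. List $T$ and $T'$ in random orders as $(a_j)$ and $(a'_j)$. The joint law is unchanged by exchanging $a_j$ with $a'_j$ for any set of indices $j$. Taking a supremum removes the dependence of $x$ and $\lambda$ on the sample:
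$$\mathbf E\Big[\sum_{v\in T}\tilde\phi_v-\sum_{v\in T'}\tilde\phi_v\Big]\le\mathbf E\sup_{x',\lambda'}\sum_j\varepsilon_j\big(\phi^U_{a_j}(x',\lambda')-\phi^U_{a'_j}(x',\lambda')\big)\le2\,\mathbf E\,\mathrm{Rad}(U,T).$$
The number $e$ of edges between $U$ and $T$ satisfies $\mathbf Ee\le d|U|r/(n-1)\le d|U|$. Lemma 4 and the Cauchy–Schwarz and Jensen inequalities give $\mathbf E\,\mathrm{Rad}(U,T)=O(t\sqrt{Ldr/n})$.

Combine this with (3) and (4) and divide by $\rho r$. The claim follows because $t^2/(nr)\le3t/(n-t)$. □

LEMMA 6. *The final labeling cuts at most $\omega\,\mathbf EZ+O(n\sqrt{Ldn/s})$ edges in expectation.*

PROOF. We may fix any random bits used by the seed routine. At time $t$, put $z_i=|X_i|-ct$, so that $\lambda_i=\alpha(z_i)_+$. Define
$$\Phi_t=I_t-\frac\alpha2\sum_i(z_i)_+^2 .$$
The penalty is chosen to give the identity
$$\sum_{v\in S_t}\big(h_{x(v)}(v)-\lambda_{x(v)}\big)+ct\sum_j\lambda_j=2I_t-\sum_j\lambda_jz_j=2\Phi_t. \tag{5}$$

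If $v_{t+1}$ takes label $i$, then $z_j$ changes by $\delta_j=\mathbf 1_{j=i}-c$. We use the inequality $(z+\delta)_+^2\le z_+^2+2z_+\delta+\delta^2$. A term with $j\ne i$ and $z_j\le0$ remains zero and can be omitted. At most $1/c$ indices have $z_j>0$, so the remaining $\delta_j^2$ sum to at most $1+c\le2$. Thus
$$\Phi_{t+1}-\Phi_t\ge\max_i\big(h_i(v_{t+1})-\lambda_i\big)+c\sum_j\lambda_j-\alpha .$$
By Lemma 5 and (5),
$$\mathbf E\Phi_{t+1}\ge\Big(1+\frac2t\Big)\mathbf E\Phi_t-\alpha-O\Big(\sqrt{\frac{Ldt}{n-t}}\Big).$$

Divide by $(t+1)(t+2)$ and sum over $s\le t<n$. We have $\alpha/s=\sqrt{d/(ns)}$. Splitting at $t=n/2$ shows that $\sum_{t=s}^{n-1}t^{-3/2}(n-t)^{-1/2}=O((ns)^{-1/2})$. Hence
$$\frac{\mathbf E\Phi_n}{n(n+1)}\ge\frac{\mathbf E\Phi_s}{s(s+1)}-O\Big(\sqrt{\frac{Ld}{ns}}\Big).$$

At time $s$, every $z_i$ is less than 1 and at most $s$ of them are positive. So $\Phi_s\ge I_s-\alpha s/2$. Also, since $\mathbf EI_s\le m/\omega$, replacing the denominator $s(s+1)$ by $s(s-1)$ changes $\mathbf EI_s/(s(s+1))$ by $O(d/(ns))$. Both corrections are absorbed in the error term. As $I_n\ge\Phi_n$, we obtain
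$$\mathbf EI_n\ge\omega\,\mathbf EI_s-O\big(n\sqrt{Ldn/s}\big).$$
Subtract this from $m=\omega\,\mathbf E[I_s+Z]$. □

### 5.4 Extending to Capacity Constraints

*Proof of Theorem 4:* We first remove two trivial cases. If $\alpha<2$, then $n\sqrt{dn/s}=nd/\alpha\ge m$. If $C<\sqrt d$, then $I_s\le cs^2/2$ gives $\omega I_s\le nC$, and so $\omega\,\mathbf EZ\ge m-n\sqrt d$. In both cases, cutting every edge satisfies the bound. So assume $\alpha\ge2$ and $C\ge\sqrt d$.

At any time $t$, some label has $|X_j|\le t/k\le ct$, and its price is zero. The label $i$ chosen for $v_{t+1}$ therefore satisfies $\lambda_i\le h_i(v_{t+1})\le|X_i|$. This gives
$$|X_i|\le\frac{ct}{1-1/\alpha}. \tag{6}$$

Let $s'=0$ if the seed is buffered, and $s'=s+n/C$ otherwise. In the second case, each part receives at most $\lceil s/k\rceil\le cs'$ seed vertices. As long as all later vertices have been placed according to their labels, part $i$ has load at most $|X_i|+cs'$. By (6) and induction, the chosen part is not full whenever $t<(1-1/\alpha)(n-s')$.

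So the vertices whose location differs from their label lie in a fixed set of stream positions. This set has size at most $n/\alpha$ with the buffer, and at most $n/\alpha+2s+n/C$ without it. The vertex at a fixed position has expected degree at most $d$. Both $nd/\alpha$ and $nd/C$ are at most $n\sqrt{dn/s}$, and Lemma 6 completes the proof. □

It remains to show that the seed has a good labeling.

LEMMA 7. *Let $Z^*$ be the least cut of $G[S_s]$ over labelings with all $|X_i|\le\lceil cs\rceil$. Then $\omega\,\mathbf EZ^*\le\mathrm{OPT}+O(n\sqrt{dn/s})$.*

PROOF. Restrict an optimal partitioning of $G$ to $S_s$. It cuts $\mathrm{OPT}/\omega$ edges in expectation. Suppose that class $i$ has $n_i$ vertices and $e_i$ internal edges, and let $w_i=(n_i-\lceil cs\rceil)_+$. Each $n_i$ is hypergeometric with mean at most $cs$, so $\mathbf E\sum_iw_i^2\le\sum_i\mathrm{Var}(n_i)\le s$.

From each overfull class, move the $w_i$ vertices of least internal degree to classes with room. Since $2e_i\le n_i^2$, this cuts at most $2w_ie_i/n_i\le w_i\sqrt{2e_i}$ further edges. By Cauchy–Schwarz, the expected total is at most $\sqrt{s\cdot2m/\omega}$. Multiply by $\omega$ and use $\omega\le2n^2/s^2$. □

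*Proof of Theorem 3:* The claim is trivial for $d<2$, so assume $d\ge2$, which gives $L\le d$. By Theorem 4 and Lemma 7, the regret is $O(n\sqrt{Ldn/s})$, plus $2sd$ if the seed is not buffered.

The choice $s=\lceil n(L/d)^{1/3}\rceil$ gives the first bound without a buffer. For $b\ge2$, the choice $s=b$ gives the second. For $b\le1$, the second bound exceeds $m$. For an approximate seed, use $Z\le\beta Z^*$. □

*Comparisons.* Let $C=n/k$, and replace $(z_i)_+$ by $z_i$ in the prices and in $\Phi_t$. Step 3 then maximizes $|\Gamma(v)\cap X_i|-\alpha|X_i|$, which is the Fennel rule [22] with a quadratic penalty. Theorems 3 and 4 also hold for this rule. Indeed, Lemma 5 allows negative prices, (5) and (6) are unchanged, and $\sum_j\delta_j^2\le1$. At time $s$, the negative $z_i$ have magnitude at most $s/k$ and total magnitude at most $k$, so $\sum_iz_i^2\le2s$. Thus, for fixed $k$, Fennel with an optimal seed and this choice of $\alpha$ has optimal worst-case regret up to a constant factor.

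## 6. CONCLUSIONS AND FUTURE WORK

In random order, a good partitioning of a short prefix can be extended greedily on any graph of large average degree. No planted structure is needed. In particular, the guarantee covers the Watts–Strogatz graphs raised in [19]. For fixed $k$, Theorems 2 and 3 determine both the cost of streaming and the value of a buffer.

Several questions remain. We do not know whether the factor $L$ is necessary for large $k$. The lower bound does not cover $d>C$ or $C>n/2$. Our results also say nothing about breadth-first and depth-first orders, where a new vertex need not resemble an old one.

## REFERENCES

[1] N. Alon, W. Fernandez de la Vega, R. Kannan, and M. Karpinski. Random sampling and approximation of MAX-CSPs. *JCSS*, 2003.

[2] K. Andreev and H. Räcke. Balanced graph partitioning. *Theory of Computing Systems*, 2006.

[3] C. Avin, M. Bienkowski, A. Loukas, M. Pacut, and S. Schmid. Dynamic balanced graph partitioning. *SIAM J. Discrete Math.*, 2020.

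[4] B. Barak, M. Hardt, T. Holenstein, and D. Steurer. Subsampling mathematical relaxations and average-case complexity. In *SODA*, 2011.

[5] L. Baumgärtner, A. Chhabra, M. F. Faraj, and C. Schulz. BuffCut: Prioritized buffered streaming graph partitioning. arXiv:2602.21248, 2026.

[6] X. Bei and W. Wu. The optimizer's windfall: Bounding hindsight gain under random restrictions. arXiv:2611.03468, 2026.

[7] I. Bender and R. Krauthgamer. Optimal sample complexity for Max-Cut. arXiv:2611.03205, 2026.

[8] A. Bhaskara, S. Daruki, and S. Venkatasubramanian. Sublinear algorithms for MAXCUT and correlation clustering. In *ICALP*, 2018.

[9] M. F. Faraj and C. Schulz. Buffered streaming graph partitioning. arXiv:2102.09384, 2021.

[10] O. Goldreich, S. Goldwasser, and D. Ron. Property testing and its connection to learning and approximation. *JACM*, 1998.

[11] O. Guédon and R. Vershynin. Community detection in sparse networks via Grothendieck's inequality. *Probab. Theory Related Fields*, 2016.

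[12] G. Karypis and V. Kumar. A fast and high quality multilevel scheme for partitioning irregular graphs. *SIAM J. Sci. Comput.*, 1998.

[13] R. Krauthgamer, J. Naor, and R. Schwartz. Partitioning graphs into balanced components. In *SODA*, 2009.

[14] C. Mathieu and W. Schudy. Yet another algorithm for dense max cut: Go greedy. In *SODA*, 2008.

[15] A. Maurer. A vector-contraction inequality for Rademacher complexities. In *ALT*, 2016.

[16] E. Mossel, J. Neeman, and A. Sly. Reconstruction and estimation in the planted partition model. *Probab. Theory Related Fields*, 2015.

[17] H. Räcke. Optimal hierarchical decompositions for congestion minimization in networks. In *STOC*, 2008.

[18] M. Rudelson and R. Vershynin. Sampling from large matrices: An approach through geometric functional analysis. *JACM*, 2007.

[19] I. Stanton. Streaming balanced graph partitioning algorithms for random graphs. In *SODA*, 2014. arXiv:1212.1121.

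[20] I. Stanton and G. Kliot. Streaming graph partitioning for large distributed graphs. In *KDD*, 2012.

[21] C. E. Tsourakakis. Streaming graph partitioning in the planted partition model. arXiv:1406.7570, 2014.

[22] C. E. Tsourakakis, C. Gkantsidis, B. Radunovic, and M. Vojnovic. FENNEL: Streaming graph partitioning for massive scale graphs. In *WSDM*, 2014.

[23] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.

## APPENDIX

## A. SECOND MOMENT CALCULATION FOR LEMMA 3

Let $R$ be the set of touched nodes in the planted group. It depends only on the arrival order, and $\mathbf E|R|\le2\mu\tau M=2\gamma M$. So $|R|\le100\gamma M$ except with probability $1/50$. Fix such an $R$.

Let $\sigma'$ be an independent copy of $\sigma$, and put $w_u=\sigma_u\sigma'_u$. The signs $w_u$ are equal within each fixed pair, and are independent and uniform across pairs. Let $\zeta=p\theta^2/(1-p)\le A^2/M$. Expanding the square of the likelihood ratio against the law with $\theta=0$ gives
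$$1+\chi^2=\mathbf E\prod_{\{u,u'\}\cap R\ne\emptyset}(1+\zeta w_uw_{u'})\le\mathbf E\exp\big(\zeta X^2/2+\zeta XY\big),$$
where $X=\sum_{u\in R}w_u$ and $Y=\sum_{u\notin R}w_u$.

Since $R$ is a union of pairs, $X$ and $Y$ are independent. They satisfy $\mathbf Ee^{yX}\le e^{|R|y^2}$ and $\mathbf Ee^{yY}\le e^{My^2}$ for all real $y$. Put $a=\zeta/2+M\zeta^2\le2A^4/M$, and let $g$ be a standard Gaussian. Then
$$1+\chi^2\le\mathbf Ee^{aX^2}=\mathbf Ee^{\sqrt{2a}\,gX}\le\mathbf Ee^{2a|R|g^2}\le(1-800A^4\gamma)^{-1/2}.$$
For small enough $\gamma$, the total variation distance is at most $\frac12\sqrt{\chi^2}\le1/50$. Adding the exceptional probability $1/50$ proves the lemma. □

## B. GAUSSIAN COMPARISONS FOR LEMMA 4

Assume $e>0$, and discard the vertices of $T$ with no neighbor in $U$. In this appendix, $d_u$ and $d_v$ are degrees in the bipartite graph between $U$ and $T$. Write $h_{vi}=|\Gamma(v)\cap x^{-1}(i)|$ and $\phi_v=\phi_v^U(x,\lambda)$.

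Without prices, the bound with $\ln k$ would follow from vector contraction [15]. The prices may be as large as the degrees, so they need separate treatment. We prove two bounds, and the lemma is their minimum.

*The bound $O(\sqrt{\nu e\ln k})$.* Lowering $\lambda_i$ to $\min\{\lambda_i,|x^{-1}(i)|\}$ does not change $\phi$. So assume $\sum_i\lambda_i\le\nu$. Put $e_i=\sum_vh_{vi}$ and
$$w_i=\big(\sqrt{\lambda_i/\nu},\sqrt{e_i/e}\big)\in\mathbb R^2,\qquad W_i=\|w_i\|\,w_i .$$
Then $\sum_i\|W_i\|\le2$. We claim that any two choices $(x,\lambda)$ and $(x',\lambda')$ satisfy
$$\|\phi-\phi'\|^2\le2\|h-h'\|^2+8\nu e\sum_i\|W_i-W_i'\|^2. \tag{7}$$

To prove this, start from
$$(\phi_v-\phi'_v)^2\le\sum_i\big((h_{vi}-\lambda_i)_+-(h'_{vi}-\lambda'_i)_+\big)^2.$$
Fix $i$, and assume by symmetry that $e_i\le e_i'$. The function $y\mapsto(h_{vi}-y^2)_+$ is $2\sqrt{h_{vi}}$-Lipschitz. So the terms with index $i$, summed over $v$, total at most
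$$2\sum_v(h_{vi}-h'_{vi})^2+8e_i\big(\sqrt{\lambda_i}-\sqrt{\lambda_i'}\big)^2 .$$
Both $\|w_i\|$ and $\|w_i'\|$ are at least $\sqrt{e_i/e}$. Hence the last term is at most $8\nu e\|w_i\|\|w_i'\|\|w_i-w_i'\|^2$. Now (7) follows from the identity
$$\|W_i-W_i'\|^2=\|w_i\|\|w_i'\|\|w_i-w_i'\|^2+(\|w_i\|-\|w_i'\|)(\|w_i\|^3-\|w_i'\|^3),$$
whose last term is nonnegative.

By Theorem 1 and (7), it suffices to bound two Gaussian suprema. The first is
$$\mathbf E\sup_x\sum_{v,i}g_{vi}h_{vi}=\sum_{u\in U}\mathbf E\max_i\sum_{v\in\Gamma(u)\cap T}g_{vi}\le\sum_u\sqrt{2d_u\ln k}\le\sqrt{2\nu e\ln k}.$$
The second, with $g_i$ standard Gaussian in $\mathbb R^2$, is
$$\sqrt{\nu e}\;\mathbf E\sup_{x,\lambda}\sum_i\langle g_i,W_i\rangle\le2\sqrt{\nu e}\;\mathbf E\max_i\|g_i\|=O\big(\sqrt{\nu e\ln k}\big).$$

*The bound $O(\sqrt{\nu e\ln(2+e/\nu)})$.* We hash the labels and round the prices. Let $q=\lceil e/\nu\rceil$. For $v\in T$ and $y\ge0$, put $j_v(y)=\min\{q,\lfloor qy/d_v\rfloor\}$. Consider all assignments of a pair $(a_u,y_u)\in[q^2]\times\mathbb R_{\ge0}$ to each $u\in U$. For $a\in[q^2]$ and $0\le j\le q$, define
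$$H_{vaj}=\big|\{u\in\Gamma(v)\cap U:a_u=a,\ j_v(y_u)=j\}\big|,\qquad\psi_v=\max_{a,j}\big(H_{vaj}-jd_v/q\big).$$

We first show that every vector $\phi$ is close to some vector $\psi$. Given $(x,\lambda)$, choose a uniformly random map $f:[k]\to[q^2]$, and set $a_u=f(x(u))$ and $y_u=\lambda_{x(u)}$. Let $Y_v$ be the sum of $h_{vi}h_{vi'}$ over ordered pairs $i\ne i'$ with $f(i)=f(i')$. Then
$$\phi_v\le\psi_v\le\phi_v+d_v/q+\sqrt{Y_v}. \tag{8}$$

The left inequality holds because labels are merged and prices are rounded down. For the right one, suppose that $\psi_v>0$ is attained at $(a,j)$, and write $H=H_{vaj}$. Then $j<q$. Among the labels counted in $H$, let $i$ have the largest $h_{vi}$. We have $\lambda_i\le(j+1)d_v/q$ and $(H-h_{vi})^2\le H^2-Hh_{vi}\le Y_v$, which proves (8).

Since $\mathbf E_fY_v\le d_v^2/q^2$, some $f$ gives $\sum_v|\psi_v-\phi_v|\le2e/q\le2\sqrt{\nu e}$. Therefore
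$$\mathrm{Rad}(U,T)\le2\sqrt{\nu e}+\mathbf E\sup\sum_v\varepsilon_v\psi_v .$$

We have $\|\psi-\psi'\|\le\|H-H'\|$, where $H$ now denotes the whole array. By Theorem 1, the last expectation is at most $\sqrt{\pi/2}$ times
$$\mathbf E\sup\sum_{v,a,j}g_{vaj}H_{vaj}=\sum_{u\in U}\mathbf E\max_{a,y}\sum_{v\in\Gamma(u)\cap T}g_{v,a,j_v(y)} .$$
As $y$ increases, each $j_v(y)$ changes at most $q$ times. So the maximum for $u$ ranges over at most $q^2(1+qd_u)$ Gaussians of variance $d_u$. The average of $d_u$ is at most $q$. By Cauchy–Schwarz and the concavity of the logarithm, the sum is at most
$$\sum_u\sqrt{2d_u\ln\big(q^2(1+qd_u)\big)}\le\sqrt{2\nu e\ln\big(q^2(1+q^2)\big)}=O\Big(\sqrt{\nu e\ln(2+e/\nu)}\Big).\qquad\square$$
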